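\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\N}{\mathrm N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}

\title{Totally real divisors and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The totally real divisor threshold $\N(X)$ of a curve over a real closed field is the least degree in which every divisor class contains a sum of real points. Baldi, Kummer and Plaumann determined the topological types for which $\N(X)$ can be infinite over a non-Archimedean field, and those for which it is unbounded over $\RR$.

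We give an elementary proof of their classification. A single pair of equations $y^2=h(x)$, $w^2=q(x)$ realizes all the types in question, and a bound on the threshold leads to a polynomial identity which is impossible for reasons of degree. The same identity yields an explicit lower bound for the threshold of these curves, uniform in the topological type.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve over a real closed field $R$. By the Riemann--Roch theorem, a divisor of large degree on $X$ is linearly equivalent to an effective one. The following invariant measures how large the degree must be if all points of the effective divisor are to be real.

\begin{definition*}
A divisor on $X$ is \emph{totally real} if it is supported on $X(R)$. The \emph{totally real divisor threshold} $\N(X)$ is the least $m\in\NN$ such that each divisor class of degree $m$ contains an effective totally real divisor. We set $\N(X)=\infty$ if there is no such $m$, or if $X(R)=\varnothing$.
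\end{definition*}

Scheiderer \cite{Sch00} proved that $\N(X)$ is finite when $R=\RR$ and $X(\RR)\ne\varnothing$. Huisman \cite{Hui01} and Monnier \cite{Mon03} bounded it by $2g-1$ for real curves of genus $g\geq1$ with at least $g$ real components. Over non-Archimedean fields, on the other hand, Benoist and Wittenberg \cite[Rem.~9.26]{BW20} found a curve with real points and infinite threshold. Baldi, Kummer and Plaumann then settled the question for every topological type $(g,r,a)$. Here $g$ is the genus, $r$ is the number of real components, and $a$ is $0$ for dividing curves and $1$ otherwise.

\begin{theoremintro}[{\cite[Th.~3.2.6]{BKP25}}]\label{thm:A}
Let $R$ be a real closed field.
\begin{enumerate}
\item Let $X$ be a curve over $R$ of type $(g,r,a)$ with $r>0$. If $r\ge g$, or if $R$ is Archimedean, then $\N(X)<\infty$.
\item If $R$ is non-Archimedean, then every admissible type $(g,r,a)$ with $0\le r<g$ is the type of a curve $X$ over $R$ with $\N(X)=\infty$.
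\end{enumerate}
\end{theoremintro}

They also proved a counterpart on the moduli space $\cM_g^\RR$ of real curves of genus $g$.

\begin{theoremintro}[{\cite[Sec.~3.2]{BKP25}}]\label{thm:B}
Let $R=\RR$.
\begin{enumerate}
\item For every $m\in\NN$, the curves with $\N(X)\le m$ form a closed subset of $\cM_g^\RR$.
\item On the curves of an admissible type $(g,r,a)$ with $r>0$, the function $\N$ is bounded if and only if $r\ge g$.
\end{enumerate}
\end{theoremintro}

The purpose of this note is to give short, self-contained proofs of both theorems. In Theorem~\ref{thm:B}~(i) we have dropped the original hypothesis $m\ge 2g+1$.

The heart of the matter is the existence of curves with large threshold. In \cite{BKP25} it rests on a specialization criterion for stable curves, proved with pluricanonical embeddings. The criterion is applied to a hyperelliptic family in the non-dividing case, and to a smoothing supplied by deformation theory in the dividing case. Semialgebraic subsets of Hilbert schemes then carry the result from Puiseux series to other fields.

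We replace these steps by a computation with one explicit family. Given an admissible type with $0\le r<g$, put
\[
(k,s)=\begin{cases}\bigl(\tfrac12(g+1-r),\,0\bigr)&\text{if }a=0,\\[2pt] (1,\,g-1-r)&\text{if }a=1.\end{cases}
\]
For $t>0$ in $R$, let $X_t$ be the smooth projective model of
\begin{equation}\label{eq:family}
\begin{aligned}
y^2&=h(x):=x\prod_{j=1}^k(x^2+j),\\
w^2&=q(x):=-(x^2+1)^a\prod_{j=1}^s(x+j)\prod_{j=1}^r(jt-x).
\end{aligned}
\end{equation}
This curve has type $(g,r,a)$, and $x\ge t$ at all its real points. Taking norms down to $R(x)$ turns a bound on $\N(X_t)$ into a polynomial identity, and comparing degrees shows that the identity cannot hold when $t$ is infinitely large. For real $t$ it gives the following estimate, which is not needed for the two theorems above.

\begin{theoremintro}[see Section~\ref{sec:quantitative}]\label{thm:C}
Let $R=\RR$. For every admissible type with $0<r<g$ and every $t>0$, we have $\N(X_t)>\frac13\sqrt t$.
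\end{theoremintro}

Several ideas are borrowed. That of collapsing the real locus and specializing a linear equivalence comes from \cite{BW20,BKP25}. Double covers, shown to be dividing by means of a function with interlacing zeros and poles, appear in \cite[Ex.~3.2.3 and~3.2.4]{BKP25}. What is new is that $X_t$ covers a \emph{fixed} curve $y^2=h(x)$ of positive genus. We specialize on that curve, so that no limit of $X_t$ has to be constructed. The arguments for Theorem~\ref{thm:A}~(i) are in essence those of Huisman, Monnier and Scheiderer, and are included for completeness. The use of Markov's inequality for Theorem~\ref{thm:C} follows Stengle's degree bounds for sums of squares \cite{Ste96}; see also \cite[Sec.~4]{Sch11} for such bounds on degenerating curves of genus one. The results of \cite{BKP25} on periods and the Bergman metric are neither used nor reproved here.

\subsection{Organization}
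In Section~\ref{sec:few} we study the curves $X_t$ and prove Theorem~\ref{thm:A}~(ii). Section~\ref{sec:upper} contains the upper bounds and completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. In Section~\ref{sec:quantitative} we prove Theorem~\ref{thm:C} and write out an example of genus two.

\subsection{Notations and preliminaries}
We write $C=R(i)$ and denote conjugation by a bar. Curves are smooth, projective and geometrically irreducible over $R$. Divisors are conjugation invariant, and $\sim$ denotes linear equivalence. Topological terms are meant semialgebraically, and $\infty$ in an interval is the point at infinity of $\PP^1(R)$. A curve $X$ is \emph{dividing} if $X(C)\setminus X(R)$ is disconnected. A type is \emph{admissible} if it is the type of some curve.

We use the following standard facts; see \cite{BCR98,GH81} and \cite[Sec.~20.1]{Sch94} for the first two, and \cite[Prop.~1.4]{Ful98} for the third.
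\begin{enumerate}[label=(F\arabic*)]
\item\label{F:parity} The components of $X(R)$ are circles, and a nonzero rational function changes sign exactly at the real points where it has odd order. Hence the parity of the degree of a divisor on each component depends only on its class.
\item\label{F:dividing} If $X$ is dividing, then $X(C)\setminus X(R)$ has two components, which are exchanged by conjugation. Moreover, $r>0$ and $r\equiv g+1 \pmod 2$.
\item\label{F:norm} For a finite morphism $\pi$ of curves, $\pi_*\operatorname{div}(f)$ is the divisor of the norm of $f$. In particular, $\pi_*$ preserves linear equivalence.
\end{enumerate}
By adding real points, one sees that the property defining $\N(X)$ holds in every degree $m\ge\N(X)$.

\section{Curves with few components: double covers and norms}\label{sec:few}

Fix an admissible type $(g,r,a)$ with $0\le r<g$. By \ref{F:dividing}, the numbers $k\ge1$ and $s\ge0$ are integers, and $a+r>0$. In both cases $g=2k-1+r+s$.

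\subsection{The topological type}
Let $Y$ be the curve $y^2=h(x)$. It has genus $k$ and a single point $O$ at infinity. Each of $h$, $q$ and $hq$ has a simple root, so none is a square in $C(x)$. Thus $X_t$ is geometrically irreducible, and forgetting $w$ defines a double cover $\pi\colon X_t\to Y$.

\begin{proposition}\label{prop:type}
The curve $X_t$ has type $(g,r,a)$, and $x(P)\in[t,\infty]$ for all $P\in X_t(R)$.
\end{proposition}

\begin{proof}
\emph{Genus.} The map $x\colon Y\to\PP^1$ is ramified over $\pm i$ and $\infty$, but not over the $r+s$ real roots of $q$. So $q$ has odd order at exactly $2(r+s)$ points of $Y(C)$. By the Riemann--Hurwitz formula, $X_t$ has genus $2k-1+r+s=g$.

\emph{Real locus.} The set $Y(R)$ is a circle, made of two copies of $[0,\infty]$. On it, $q$ is negative for $x<t$ and changes sign exactly at the $2r$ points with $x\in\{t,2t,\dots,rt\}$. Hence $\pi(X_t(R))$ consists of $r$ disjoint closed arcs, on which $x\in[t,\infty]$. Above each arc lie two copies of it joined at their endpoints. So $X_t(R)$ has $r$ components.

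\emph{The case $a=0$.} The function $z=w/\prod_{j\text{ even}}(jt-x)$ satisfies
\[
z^2=\rho(x):=-\frac{\prod_{j\text{ odd}}(jt-x)}{\prod_{j\text{ even}}(jt-x)},
\]
where $1\le j\le r$ in all products. The rational function $\rho$ has degree $\lceil r/2\rceil$. It maps each of the $\lceil r/2\rceil$ disjoint intervals $[t,2t],[3t,4t],\dots$ onto $[0,\infty]$, the last interval being $[rt,\infty]$ if $r$ is odd. These intervals therefore make up the whole preimage of $[0,\infty]$ in $\PP^1(C)$. All points of $X_t$ above them are real, so $z^{-1}(\PP^1(R))=X_t(R)$. Thus $z$ maps $X_t(C)\setminus X_t(R)$ onto the disconnected set $C\setminus R$, and $X_t$ is dividing.

\emph{The case $a=1$.} Since $q(0)<0$, the fiber of $X_t$ over $x=0$ is a pair of nonreal points $P,\bar P$. The involution $\tau(x,y,w)=(x,-y,-w)$ exchanges them. It fixes the two points over $x=i$, because $q/h$ is finite and nonzero at $i$, so that the $\tau$-invariant function $w/y$ tells these points apart. Lift the segment from $0$ to $i$ to a path $\gamma$ starting at $P$. Then $\gamma\cup\tau(\gamma)$ joins $P$ to $\bar P$ and contains no real point. By \ref{F:dividing}, $X_t$ is not dividing.
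\end{proof}

\subsection{The norm equation}
Write $h=(x^2+1)h_1$. The polynomial $h_1\in\mathbb Z[x]$ is monic of odd degree $2k-1$, and $h_1(0)=0$.

\begin{lemma}\label{lem:norm}
If $\N(X_t)\le n$ for an integer $n\ge1$, then there are $A,B\in R[x]$ with $A(0)\neq0$, and $e_1,\dots,e_{2n}\in[0,1/t]$, such that
\begin{equation}\label{eq:norm}
(x^2+1)A^2-h_1B^2=A(0)^2\prod_{j=1}^{2n}(1-e_jx).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=(i,0)\in Y(C)$, and choose $Q\in\pi^{-1}(W)$ and $P_0\in X_t(R)$. The divisor $Q+\bar Q+(n-1)P_0$ is equivalent to a sum of $n+1$ real points. Push this equivalence forward to $Y$, and move these $n+1$ points to the other side using $(x,y)+(x,-y)\sim2O$. This gives
\[
W+\bar W+P_1+\dots+P_{2n}-(2n+2)O=\operatorname{div}(f)
\]
for some $f\in R(Y)^*$, where $P_j\in Y(R)$ and $x(P_j)\in[t,\infty]$ by Proposition~\ref{prop:type}.

As $f$ is regular away from $O$, it lies in $R[x]+R[x]y$. As $f(W)=0$, it has the form $f=(x^2+1)A+By$. By \ref{F:norm}, the roots of its norm $(x^2+1)^2A^2-hB^2$, with multiplicity, are $\pm i$ and the finite values among the $x(P_j)$. Divide the norm by $x^2+1$ and put $e_j=1/x(P_j)$, with $1/\infty=0$. We obtain \eqref{eq:norm} with some nonzero constant in front of the product, and setting $x=0$ shows that this constant is $A(0)^2$.
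\end{proof}

\begin{proposition}\label{prop:large}
If $t\in R$ exceeds every integer, then $\N(X_t)=\infty$. If $R=\RR$, then $\N(X_t)\to\infty$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Over any field, if the polynomials $A$ and $B$ are not both zero, then
\begin{equation}\label{eq:degree}
\deg\bigl((x^2+1)A^2-h_1B^2\bigr)=\max\{2+2\deg A,\ 2k-1+2\deg B\}\ge1,
\end{equation}
since leading terms of even and odd degree cannot cancel. In \eqref{eq:norm}, we scale the pair $(A,B)$ so that the largest absolute value of its coefficients is $1$.

Suppose that $t$ exceeds every integer and that $\N(X_t)\le n$. The elements of $R$ bounded in absolute value by an integer form a ring, in which the infinitesimals form a maximal ideal $\mathfrak m$. All $e_j$ lie in $\mathfrak m$. Modulo $\mathfrak m$, the right-hand side of \eqref{eq:norm} is therefore constant, while $A$ and $B$ are not both zero. This contradicts \eqref{eq:degree}.

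Suppose that $R=\RR$ and that $\N(X_t)\le n$ along a sequence $t\to\infty$. By \eqref{eq:degree}, the corresponding $A$ and $B$ have degree at most $n$, so along a subsequence they converge to a nonzero pair. Since $e_j\to0$, the limit of \eqref{eq:norm} gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}~(ii)]
Choose $t\in R$ larger than every integer, and apply Propositions~\ref{prop:type} and~\ref{prop:large}.
\end{proof}

\section{Upper bounds: parity and compactness}\label{sec:upper}

In this section $X$ is a curve over $R$ of type $(g,r,a)$ with $r>0$, and $P_0\in X(R)$.

\subsection{Curves with many components}
The following slightly weaker form of the bound of Huisman and Monnier is all we need. Its proof works over every real closed field.

\begin{proposition}[\cite{Hui01,Mon03}]\label{prop:many}
If $r\ge g$, then $\N(X)\le2g$.
\end{proposition}

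\begin{proof}
Let $\deg D=2g$, and let $S_1,\dots,S_g$ be distinct components of $X(R)$. Let $D_0$ be the sum of one point from each $S_j$ on which $D$ has even degree. Then $\deg(D-D_0)\ge g$. After adding a nonnegative multiple of $2P_0$ to $D_0$, we may assume that this degree is $g$ or $g+1$. By Riemann--Roch, $D-D_0\sim E$ for some effective $E$. By \ref{F:parity}, $E$ has odd degree on every $S_j$. It thus contains $g$ real points, which leaves no room for a nonreal conjugate pair. So $D\sim D_0+E$, which is effective and totally real.
\end{proof}

\subsection{Archimedean fields}
Let $J$ be the Jacobian of $X$, and let $\phi\colon X\to J$ be the map $P\mapsto[P-P_0]$. Since $X$ has a real point, $J(R)$ is the group of divisor classes of degree $0$. Let $Z_m\subset J(R)$ be the set of sums of $m$ elements of $\phi(X(R))$. These sets increase with $m$, and $\N(X)\le m$ means that $Z_m=J(R)$.

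\begin{proposition}[\cite{Sch00}]\label{prop:arch}
If $R$ is Archimedean, then $\N(X)<\infty$.
\end{proposition}

\begin{proof}
The field $R$ embeds in $\RR$, and for fixed $m$ the equality $Z_m=J(R)$ is a first-order statement with parameters in $R$. By Tarski's principle we may assume $R=\RR$.

The sum map $X^g\to J$ is surjective by Jacobi inversion, hence \'etale on a dense Zariski open set. This set has a real point, because $X(\RR)$ is infinite. So $Z_g$ contains a nonempty open subset $U$ of the compact group $J(\RR)$.

Let $H$ be the closure of the monoid $\bigcup_m Z_m$. It is a group: for $v\in H$, choose integers $n_1<n_2<\cdots$ such that $n_jv$ converges, and then $(n_{j+1}-n_j-1)v\to-v$. Since $H\supset U$, this group is open as well as closed. It therefore contains the connected set $\{\phi(Q)+\phi(\bar Q)\mid Q\in X(\CC)\}$, which passes through $0$. This set and $Z_1$ generate $J(\RR)$, so $\bigcup_m Z_m$ is dense. Hence the increasing open sets $U+Z_m\subset Z_{g+m}$ cover $J(\RR)$, and by compactness one of them is all of $J(\RR)$.
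\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}~(i)]
Combine Propositions~\ref{prop:many} and~\ref{prop:arch}.
\end{proof}

\subsection{The threshold on moduli spaces}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (ii) follows from Propositions~\ref{prop:type}, \ref{prop:large} and~\ref{prop:many}.

For (i), we may disregard the curves without real points, which form an open and closed set on which $\N=\infty$. If $g\le1$, then $\N=g$ on the remaining curves. If $g\ge2$, there is a family $\mathcal X\to T$ of curves of genus $g$ over a smooth $\RR$-scheme such that $T(\RR)\to\cM_g^\RR$ is a topological quotient map \cite[Th.~7.3 and~8.2]{dGF22}. The relative Picard scheme $\mathcal P=\operatorname{Pic}^m_{\mathcal X/T}$ is smooth and separated over $T$ \cite[Sec.~8.2 and~8.4]{BLR90}. The sum map from the $m$-fold fiber power of $\mathcal X$ to $\mathcal P$ is thus proper, so it maps the real points onto a closed set $Z\subset\mathcal P(\RR)$. A fiber with real points has $\N>m$ exactly when its parameter lies in the image of $\mathcal P(\RR)\setminus Z$ in $T(\RR)$. This image is open, because $\mathcal P(\RR)\to T(\RR)$ is a submersion.
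\end{proof}

\section{Quantitative analysis: Markov's inequality}\label{sec:quantitative}

Markov's inequality \cite[Sec.~5.1]{BE95} states that a real polynomial $p$ of degree at most $n$ with $|p|\le1$ on $[0,1]$ satisfies $|p'|\le2n^2$ on $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $n=\N(X_t)$, which is finite by Proposition~\ref{prop:arch} and positive since $g>0$. Scale \eqref{eq:norm} so that $A(0)=1$. As $h_1\le0$ on the negative axis, we get
\[
(1+\xi^2)A(-\xi)^2\le(1+\xi/t)^{2n}\qquad\text{for all }\xi\ge0.
\]
Substitute $\xi=tu/(1-u)$ with $0\le u<1$, so that $1+\xi/t=1/(1-u)$. Since $\deg A\le n$ by \eqref{eq:degree}, the function $p(u)=(1-u)^nA(-\xi)$ is a polynomial of degree at most $n$. It satisfies
\[
p(0)=1,\qquad |p(u)|\le(1+\xi^2)^{-1/2}\le1 .
\]
At $u=4/(3t+4)$ we have $\xi=\frac43$, and hence $p(u)\le\frac35$. By the mean value theorem and Markov's inequality, $\frac25\le 8n^2/(3t+4)$. Therefore $n^2\ge(3t+4)/20>t/9$.
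\end{proof}

\begin{example*}
For the type $(2,1,0)$, the equations \eqref{eq:family} read $y^2=x(x^2+1)$ and $w^2=x-t$. With $\varepsilon=1/t$, $w=t^{1/2}z$ and $y=t^{3/2}v$, they become
\[
v^2=(1+z^2)\bigl((1+z^2)^2+\varepsilon^2\bigr),
\]
and the threshold exceeds $1/(3\sqrt\varepsilon)$. The branch points collide in triples at $\pm i$ as $\varepsilon\to0$. The same happens in the genus two family of \cite[Sec.~5]{BKP25}, whose threshold is shown there, by a computation of periods, to have exact order $1/\sqrt\varepsilon$.
\end{example*}

\end{document}
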